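\documentclass[reqno]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial \bar{\partial}}
\newcommand{\cp}[1]{\mathbb{CP}^{#1}}
\newcommand{\fs}{\omega_{\mathrm{FS}}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{A short proof of Nohara's theorem on\\
Lagrangian fibrations and theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theta functions of level $k$ embed a principally polarized abelian variety
in a projective space. Nohara proved that the moment maps of these spaces,
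restricted to the variety, converge to a Lagrangian fibration in the
Gromov--Hausdorff sense. We give a short proof based on Poisson summation
and the parallelogram law. It also improves the rate of convergence of the
amoebas from $O(k^{-1/2})$ to $O(k^{-1})$.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to give an elementary proof of the main theorem of
Nohara's thesis \cite{N2}, which recovers a Lagrangian fibration of an
abelian variety from its theta functions.

Let $X=\C^n/(\Omega\Z^n+\Z^n)$ be a principally polarized abelian variety
with its flat K\"ahler form $\omega_0$. The Lagrangian fibration
\[
  \pi : X \longrightarrow X^-=\R^n/\Z^n, \qquad \Omega x+y \longmapsto y
\]
singles out a basis of theta functions of level $k$, and hence an embedding
$\iota_k : X\to\cp{k^n-1}$ for large $k$. Let $\omega_k=\frac1k\iota_k^*\fs$,
and let $\pi_k:X\to B_k$ be the composition of $\iota_k$ with the moment map
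of the diagonal torus. Its image $B_k$ is the amoeba of $X$.

\begin{thm}[Nohara]
As $k\to\infty$, the forms $\omega_k$ converge smoothly to $\omega_0$, and
the maps $\pi_k:(X,\omega_k)\to B_k$ converge to $\pi:(X,\omega_0)\to X^-$
in the Gromov--Hausdorff sense.
\end{thm}

See Theorem \ref{main} for the full statement.

The result goes back to \cite{N1}. The proof in \cite[Section 6]{N2} first
shows that the basis is orthonormal, by means of the Heisenberg group and an
$L^2$ computation, and then applies the theorem of Tian \cite{T} and Zelditch
\cite{Z}. For the amoebas it uses a $C^1$ asymptotic formula for theta
functions to compare the horizontal distributions of $\pi$ and of the moment
map along curves lifted to $X$. This method is extended to Kummer varieties
in \cite{N3}.

The delicate point is to bound distances in $B_k$ from below, that is, to
show that the amoeba has no shortcuts. We do this without lifting curves or
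differentiating $\pi_k$. A point $\pi_k(z)$ is a probability vector $(p_b(z))$,
and the distance of two such vectors in the moment polytope is a function of
$\sum_b\sqrt{p_b(z)p_b(z')}$. A theta function is a sum of Gaussians, so the
triangle inequality and the parallelogram law give
\[
  \sum_b\sqrt{p_b(z)p_b(z')}
  \le e^{-\frac{\pi k}{2}d(\pi(z),\pi(z'))^2}+O(e^{-\delta k}).
\]
It then suffices to cut a curve in $B_k$ into arcs of length at most $1/k$
and apply this inequality to the ends of each arc.

This lower bound is the contribution of the note, and the other steps have
known sources. The convergence of the metrics on abelian varieties was
studied by Ji \cite{Ji} and Kempf \cite{K}, and Wang and Yu \cite{WY} gave a
simple proof using theta functions. The series in Proposition \ref{density}
is a form of the formula for the Bergman kernel proved by Sun \cite{S};
we derive it in a few lines. The Gaussian shape of the theta functions, and
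the upper bound for distances by invariance under $k$-torsion points of the
fibers, are in \cite{N2}. The sum $\sum\sqrt{p_bq_b}$ is Bhattacharyya's
coefficient \cite{Bh}, whose value for two Gaussians is classical. Comparing
two length metrics by subdividing curves is also a standard device; see
\cite{BBI}, and \cite{H} for its use with kernel embeddings.

Section 2 records two cases of Poisson summation and the formula for the
distance on the moment polytope. Section 3 states and proves the theorem.
No result of \cite{N1,N2,N3} and no theorem on Bergman kernels is used.

\section{Basic facts on Gaussian sums and moment maps}

We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$, $u\cdot v={}^tuv$ and $T[u]={}^tuTu$.

\subsection{Poisson summation}

Let $T$ be a complex symmetric $n\times n$ matrix with $\im T>0$. Jacobi's
inversion formula (see \cite[Chapter II, \S5]{M}) says that for $w\in\C^n$,
\begin{equation}\label{jacobi}
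  \sum_{l\in\Z^n} e\bigl(\tfrac12T[l]+l\cdot w\bigr)
  =\det(T/\sqrt{-1})^{-1/2}
   \sum_{m\in\Z^n} e\bigl(-\tfrac12T^{-1}[w-m]\bigr).
\end{equation}

Let $A$ be real and positive definite, and let $\xi\in\R^n$. The Fourier
transform of $v\mapsto e^{-2\pi kA[v]}e(k\xi\cdot v)$ at the point $kl$ is
$\det(2kA)^{-1/2}e^{-\frac{\pi k}2A^{-1}[l-\xi]}$. Poisson summation over
$\frac1k\Z^n$ therefore gives, for $u\in\R^n$,
\begin{equation}\label{poisson}
  \sum_{c\in\frac1k\Z^n} e^{-2\pi kA[u-c]}\,e\bigl(k\xi\cdot(u-c)\bigr)
  =\nu_k\sum_{l\in\Z^n} e^{-\frac{\pi k}2A^{-1}[l-\xi]}\,e(kl\cdot u),
\end{equation}
where $\nu_k=k^n\det(2kA)^{-1/2}$.

Finally, if $Q$ is a positive definite quadratic form on a lattice and
$0<\delta<\min_{\lambda\ne0}Q(\lambda)$, then for each $r\ge0$,
\begin{equation}\label{tail}
  \sum_{\lambda\neq0}\bigl(kQ(\lambda)\bigr)^r e^{-kQ(\lambda)}
  =O(e^{-\delta k}).
\end{equation}

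\subsection{The distance on the moment polytope}

Let $\fs=\frac{\sqrt{-1}}{2\pi}\dd\log\sum_b|Z_b|^2$. For the metric
$\frac1k\fs$ on $\cp{k^n-1}$, the distance between the lines through unit
vectors $Z$ and $W$ is $(\pi k)^{-1/2}\arccos|\sum_b Z_b\overline{W}_b|$.
The moment map
\[
  \mu_k([Z])=\Bigl(|Z_b|^2\Big/\sum_{b'}|Z_{b'}|^2\Bigr)_b
\]
has as its image the simplex $\Delta_k$ of probability vectors. As in
\cite{N2}, we identify $\Delta_k$ with a sheet of $\mathbb{RP}^{k^n-1}$ by
$p\mapsto[\sqrt{p_b}\,]$ and restrict the metric $\frac1k\fs$ to it. This makes
$\mu_k$ a Riemannian submersion over the interior. The sheet is a convex
orthant of a round sphere, so its distance is
\begin{equation}\label{rho}
  \rho_k(p,q)=\frac1{\sqrt{\pi k}}\arccos\sum_b\sqrt{p_bq_b}\,.
\end{equation}
Since $|\sum Z_b\overline{W}_b|\le\sum|Z_b||W_b|$, the map $\mu_k$ is
$1$-Lipschitz.

\section{Abelian varieties and theta functions}

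\subsection{Statement of the main theorem}

Fix a complex symmetric $n\times n$ matrix $\Omega$ with $\im\Omega>0$.
On $X=\C^n/(\Omega\Z^n+\Z^n)$ we use real coordinates $z=\Omega x+y$ and the
flat K\"ahler form
\[
  \omega_0=\frac{\sqrt{-1}}2\sum_{i,j}h_{ij}\,dz^i\wedge d\bar z^j,
  \qquad (h_{ij})=(\im\Omega)^{-1},
\]
whose norm is $|z|_0^2={}^t\bar z(\im\Omega)^{-1}z$. We give $X^-=\R^n/\Z^n$
the metric for which $\pi(z)=y$ is a Riemannian submersion, and call its
distance $d$.

For $b\in\frac1k\Z^n/\Z^n$ let
\[
  \vartheta_b(z)=\sum_{l\in\Z^n}
     e\Bigl(\frac1{2k}\Omega[l]+l\cdot(z-b)\Bigr).
\]
Up to a common nowhere vanishing holomorphic factor, these functions are the
basis of sections used in \cite{N2} for the $k$-th power of the principal
polarization. For large $k$ put
\[
  \iota_k(z)=[\vartheta_b(z)]_b,\qquad
  \omega_k=\tfrac1k\iota_k^*\fs,\qquad
  \pi_k=\mu_k\circ\iota_k,\qquad B_k=\pi_k(X).
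\]
Let $d_0$ and $d_k$ be the distances on $X$ defined by $\omega_0$ and
$\omega_k$. The amoeba carries the induced length distance $d_{B_k}$, the
infimum of the $\rho_k$-lengths of the curves in $B_k$ joining two points.
(The restriction of $\rho_k$ itself has diameter $O(k^{-1/2})$.)
Since $\mu_k$ is $1$-Lipschitz, $\pi_k$ does not increase the length of any
curve. Hence
\begin{equation}\label{short}
  d_{B_k}(\pi_k(z),\pi_k(z'))\le d_k(z,z'),
\end{equation}
and in particular $(B_k,d_{B_k})$ is compact.

\begin{thm}\label{main}
There are constants $\delta,C>0$, depending only on $\Omega$, with the
following properties.
\begin{enumerate}
  \item For each $r$, $\|\omega_k-\omega_0\|_{C^r}=O(e^{-\delta k})$.
    Moreover $(X,\omega_k)$ converges to $(X,\omega_0)$ in the
    Gromov--Hausdorff topology.
  \item For large $k$ and all $z,z'\in X$,
    \begin{equation}\label{distortion}
      \bigl|d_{B_k}(\pi_k(z),\pi_k(z'))-d(\pi(z),\pi(z'))\bigr|\le C/k.
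    \end{equation}
    Moreover $\dgh(B_k,X^-)\le C/k$.
  \item The maps $\pi_k:(X,\omega_k)\to B_k$ converge to
    $\pi:(X,\omega_0)\to X^-$.
\end{enumerate}
\end{thm}

The meaning of (3) is that of \cite{N2}. There are metrics on the disjoint
unions $(X,d_0)\sqcup\coprod_k(X,d_k)$ and $X^-\sqcup\coprod_kB_k$, extending
the given ones, in which the spaces converge in the Hausdorff sense and
$z_k\to z$ implies $\pi_k(z_k)\to\pi(z)$.

Such metrics come from the following standard construction
(compare \cite[Theorem 7.3.25]{BBI}).

\begin{lem}\label{glue}
Let $F:X\to Y$ and $F_k:X\to Y_k$ be surjections onto compact metric spaces,
and let $\ep_k>0$ satisfy
$|d_{Y_k}(F_k(z),F_k(z'))-d_Y(F(z),F(z'))|\le\ep_k$ for all $z,z'\in X$.
Then the given metrics extend to a metric $D$ on $Y\sqcup\coprod_kY_k$ with
$D(F(z),F_k(z))=\ep_k$ for all $z$. In particular $\dgh(Y_k,Y)\le\ep_k$.
\end{lem}

\begin{proof}
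For $y\in Y$ and $p\in Y_k$ put
$D(y,p)=\ep_k+\inf_z\{d_Y(y,F(z))+d_{Y_k}(F_k(z),p)\}$. The hypothesis gives
$d_Y(y,y')\le D(y,p)+D(y',p)$ and $d_{Y_k}(p,p')\le D(y,p)+D(y,p')$, and the
other triangle inequalities on $Y\sqcup Y_k$ are immediate. Now glue these
spaces along $Y$, setting $D(p,q)=\inf_y\{D(y,p)+D(y,q)\}$ for $p\in Y_k$,
$q\in Y_j$, $j\ne k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Below, $k$ is large, $c$ runs over $\frac1k\Z^n$, and $l,m$ run over $\Z^n$.
All $O$-terms are uniform in the points of $X$. We apply \eqref{tail} to
finitely many forms determined by $\Omega$, and fix one $\delta$ that works
for all of them.

Write $\tau=-\Omega^{-1}=R+\sqrt{-1}A$ with $R$ and $A$ real. Then
$A=\Omega^{-1}(\im\Omega)\bar\Omega^{-1}$ is positive definite, and we put
$|y|^2=A[y]$. Since $A^{-1}=\bar\Omega(\im\Omega)^{-1}\Omega$ and
$z=\Omega(x-\tau y)$, we have
\begin{equation}\label{norm}
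  |\Omega x+y|_0^2=A^{-1}[x-Ry]+|y|^2.
\end{equation}
Thus the metric on $X^-$ is the one given by the norm $|\cdot|$.

Define Gaussians $g_c$ and their sums $\psi_b$ over the cosets
$b\in\frac1k\Z^n/\Z^n$ by
\[
  g_c(z)=e\Bigl(kx\cdot c+\frac k2\tau[y-c]\Bigr),\qquad
  \psi_b=\sum_{c\in b}g_c .
\]
Note that $|g_c(z)|=e^{-\pi k|y-c|^2}$. Apply \eqref{jacobi} with
$T=\Omega/k$ and $w=z-b$, and expand
$\tau[z-c]=-\Omega[x]-2x\cdot(y-c)+\tau[y-c]$. The result is
\[
  \vartheta_b(z)=\kappa\,
  e\Bigl(-\frac k2\Omega[x]-kx\cdot y\Bigr)\,\psi_b(z),
\]
where $\kappa\ne0$ is independent of $b$ and $z$. The factor in front of
$\psi_b$ has squared modulus $|\kappa|^2\exp(2\pi k(\im\Omega)^{-1}[\im z])$.
So with $f_k=\sum_b|\psi_b|^2$ we obtain
\begin{equation}\label{reduction}
  \omega_k=\omega_0+\frac{\sqrt{-1}}{2\pi k}\dd\log f_k,\qquad
  \pi_k=(p_b)_b,\quad p_b=\frac{|\psi_b|^2}{f_k}.
\end{equation}

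\begin{prop}\label{density}
We have
\[
  f_k(z)=\nu_k\sum_{l,m}(-1)^{kl\cdot m}\,
     e^{-\frac{\pi k}2|\Omega l+m|_0^2}\,e\bigl(k(l\cdot y-m\cdot x)\bigr).
\]
Consequently $\|f_k/\nu_k-1\|_{C^r}=O(e^{-\delta k})$ for each $r$.
\end{prop}

\begin{proof}
By definition $f_k=\sum_m\sum_c g_c\overline{g_{c+m}}$. Put $u=y-m/2$.
The identity
\[
  \tau[v+m/2]-\bar\tau[v-m/2]
  =2\sqrt{-1}\,|v|^2+2Rm\cdot v+\tfrac{\sqrt{-1}}2|m|^2,
\]
taken at $v=u-c$, gives
\[
  g_c\overline{g_{c+m}}
  =e^{-\frac{\pi k}2|m|^2}e(-km\cdot x)\;
   e^{-2\pi k|u-c|^2}e\bigl(kRm\cdot(u-c)\bigr).
\]
Sum over $c$ by \eqref{poisson} with $\xi=Rm$, and use \eqref{norm}. This
proves the formula. The term $l=m=0$ is $\nu_k$, and the remaining terms and
their derivatives are bounded by \eqref{tail}.
\end{proof}

The following inequality is all we need to rule out shortcuts in $B_k$.

\begin{lem}\label{key}
For all $z,z'\in X$, with $y=\pi(z)$ and $y'=\pi(z')$,
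\[
  \sum_b\sqrt{p_b(z)p_b(z')}\le e^{-\frac{\pi k}2d(y,y')^2}+O(e^{-\delta k}).
\]
\end{lem}

\begin{proof}
Choose representatives in $\C^n$ with $|y-y'|=d(y,y')$, and put
$u_m=(y+y'-m)/2$. The parallelogram law reads
\[
  |y-c|^2+|y'-c-m|^2=\tfrac12|y-y'+m|^2+2|u_m-c|^2 .
\]
Therefore
\begin{align*}
  \sum_b|\psi_b(z)||\psi_b(z')|
  &\le\sum_m\sum_c|g_c(z)||g_{c+m}(z')|\\
  &=\sum_m e^{-\frac{\pi k}2|y-y'+m|^2}\sum_c e^{-2\pi k|u_m-c|^2}.
\end{align*}
By \eqref{poisson} with $\xi=0$, the inner sum is
$\nu_k(1+O(e^{-\delta k}))$, uniformly in $u_m$. By Proposition \ref{density},
the same is true of $\sqrt{f_k(z)f_k(z')}$, by which we now divide. The term
$m=0$ gives the main term of the lemma. For the other terms, the choice of
representatives gives $|m|\le|y-y'+m|+|y-y'|\le2|y-y'+m|$, so they add up to
$O(e^{-\delta k})$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main} (1).}

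Proposition \ref{density} shows that $\log(f_k/\nu_k)$ is $O(e^{-\delta k})$
in every $C^r$ norm. By \eqref{reduction}, so is $\omega_k-\omega_0$.
In particular the two lengths of any curve have ratio $1+O(e^{-\delta k})$.
Since $X$ has finite diameter,
\begin{equation}\label{dk}
  d_k=d_0+O(e^{-\delta k}).
\end{equation}
Lemma \ref{glue}, applied to the identity maps, gives the Gromov--Hausdorff
convergence. \qed

\subsubsection*{Proof of Theorem \ref{main} (2).}

Let $z,z'\in X$ lie over $y,y'\in X^-$.

\emph{Upper bound.}
For $a\in\frac1k\Z^n$ we have $g_c(z+\Omega a)=e(ka\cdot c)g_c(z)$, and the
factor $e(ka\cdot c)$ depends only on $c$ modulo $\Z^n$. Hence $\pi_k$ is
invariant under translation by $\Omega a$. The horizontal lift at $z$ of a
shortest segment from $y$ to $y'$ has length $d(y,y')$ and ends in the fiber
of $z'$. Its endpoint is within $O(1/k)$ of some point $z'+\Omega a$.
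By \eqref{short} and \eqref{dk},
\begin{equation}\label{upper}
  d_{B_k}(\pi_k(z),\pi_k(z'))\le d_k(z,z'+\Omega a)\le d(y,y')+O(1/k).
\end{equation}

\emph{Lower bound.}
Suppose first that $\rho_k(\pi_k(z),\pi_k(z'))\le1/k$. Then \eqref{rho} and
Lemma \ref{key} give
\[
  1-\frac{\pi}{2k}\le\cos\sqrt{\frac\pi k}
  \le e^{-\frac{\pi k}2d(y,y')^2}+O(e^{-\delta k}).
\]
Move the error term to the left and take logarithms. We get
$\frac{\pi k}2d(y,y')^2\le\frac{\pi}{2k}+O(k^{-2})$, that is,
\begin{equation}\label{step}
  d(y,y')\le\frac1k\Bigl(1+\frac{C_1}k\Bigr)
\end{equation}
with $C_1$ depending only on $\Omega$.

Now let $z,z'$ be arbitrary, and take any curve in $B_k$ from $\pi_k(z)$ to
$\pi_k(z')$ of finite length $\ell$. Cut it into $M=\lfloor k\ell\rfloor+1$
arcs of length at most $1/k$. Choose any preimages $z=z_0,z_1,\dots,z_M=z'$
under $\pi_k$ of the division points. Then \eqref{step} applies to each pair
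$z_{j-1},z_j$, and so
\[
  d(y,y')\le\sum_{j=1}^M d(\pi(z_{j-1}),\pi(z_j))
  \le\Bigl(1+\frac{C_1}k\Bigr)\Bigl(\ell+\frac1k\Bigr).
\]
The infimum of $\ell$ is $d_{B_k}(\pi_k(z),\pi_k(z'))$, which is bounded
independently of $k$ by \eqref{upper}. Hence
$d(y,y')\le d_{B_k}(\pi_k(z),\pi_k(z'))+O(1/k)$.

This proves \eqref{distortion}. Lemma \ref{glue}, applied to $\pi$ and
$\pi_k$, gives $\dgh(B_k,X^-)\le C/k$. \qed

\subsubsection*{Proof of Theorem \ref{main} (3).}

Give the two disjoint unions the metrics produced by Lemma \ref{glue} in the
proofs of (1) and (2), and let $D$ be the one on $X^-\sqcup\coprod_kB_k$.
Suppose that $z_k\in(X,d_k)$ converges to $z\in(X,d_0)$. The copies of $z_k$
in $(X,d_k)$ and in $(X,d_0)$ are at distance $O(e^{-\delta k})$, so
$d_0(z_k,z)\to0$. Therefore
\[
  D(\pi_k(z_k),\pi(z))\le D(\pi_k(z_k),\pi(z_k))+d(\pi(z_k),\pi(z))
  \le\frac Ck+d_0(z_k,z)\longrightarrow0 .
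\]
\qed

\begin{rem}
In \cite{N2} the length of a curve in $B_k$ is computed from a lift to $X$.
The estimate \eqref{distortion} remains true if only curves that lift are
allowed. Indeed, the upper bound uses the image of a single curve in $X$, and
the lower bound holds for every curve in $B_k$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bh}
A. Bhattacharyya,
{\it On a measure of divergence between two statistical populations defined
by their probability distributions},
Bull. Calcutta Math. Soc. 35 (1943), 99--109.

\bibitem{BBI}
D. Burago, Yu. Burago and S. Ivanov,
{\it A course in metric geometry},
Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

\bibitem{H}
M. T. Harandi, M. Salzmann, S. Jayasumana, R. Hartley and H. Li,
{\it Expanding the family of Grassmannian kernels: an embedding perspective},
arXiv:1407.1123.

\bibitem{Ji}
S. Ji,
{\it Inequality for distortion function of invertible sheaves on abelian
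varieties},
Duke Math. J. 58 (1989), 657--667.

\bibitem{K}
G. Kempf,
{\it Metrics on invertible sheaves on abelian varieties},
in: Topics in algebraic geometry (Guanajuato, 1989), Soc. Mat. Mexicana, 1992.

\bibitem{M}
D. Mumford,
{\it Tata lectures on theta I},
Progress in Mathematics 28, Birkh\"auser, 1983.

\bibitem{N1}
Y. Nohara,
{\it Projective embeddings and Lagrangian fibrations of abelian varieties},
Math. Ann. 333 (2005), 741--757.

\bibitem{N2}
Y. Nohara,
{\it Lagrangian fibrations and theta functions},
thesis, Nagoya University, arXiv:math/0604330.

\bibitem{N3}
Y. Nohara,
{\it Projective embeddings and Lagrangian fibrations of Kummer varieties},
arXiv:math/0604329.

\bibitem{S}
J. Sun,
{\it On the Bergman kernel of polarized abelian varieties},
arXiv:2511.19003.

\bibitem{T}
G. Tian,
{\it On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. 32 (1990), 99--130.

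\bibitem{WY}
X. Wang and H. P. Yu,
{\it Theta function and Bergman metric on Abelian varieties},
New York J. Math. 15 (2009), 19--35.

\bibitem{Z}
S. Zelditch,
{\it Szeg\H{o} kernels and a theorem of Tian},
Internat. Math. Res. Notices 1998, no. 6, 317--331.

\end{thebibliography}

\end{document}
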